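\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Se}{\mathbf S}
\newcommand{\Ap}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bk}{\bar\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\fz}[1]{\langle #1\rangle}

\begin{document}
\title{Elimination of letters in free $\kappa$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signature $\kappa$ has two operations, the product and the $(\omega-1)$-power. Costa proved that the $\kappa$-word problem for the pseudovariety $\Se$ of all finite semigroups is decidable and that a simple set $\Sigma$ of identities is a basis. We give a short proof of both facts that uses no normal forms and no combinatorics on words. One eliminates a letter $a$ by treating each block $a^eb$ as a new letter, and repeats until no power is left. By turning all innermost powers into letters instead, we also obtain a short proof of the existence and uniqueness of Costa's canonical forms. Finally, the elimination argument yields McCammond's basis and decidability theorem for $\omega$-terms over finite aperiodic semigroups.
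\end{abstract}

\section{Introduction}

For an element $s$ of a finite semigroup and an integer $q$, the sequence $(s^{k!+q})_k$ is eventually constant, and its final value is written $s^{\omega+q}$. The expressions built from letters by products and $(\omega+q)$-powers are called $\bk$-terms, and those that only use $q=-1$ are called $\kappa$-terms. The $\bk$-word problem for a class of finite semigroups asks whether two given $\bk$-terms take equal values under every assignment of the letters in every member of the class. It contains the $\kappa$-word problem as a special case.

Such problems are part of the notion of tameness of Almeida and Steinberg~\cite{AS}. For the pseudovariety $\Ap$ of finite aperiodic semigroups, McCammond~\cite{McC} found a basis of identities and a solution by normal forms, relying on his work on free Burnside semigroups. Almeida, Costa and Zeitoun~\cite{ACZ} replaced Burnside semigroups by star-free languages. Huschenbett and Kufleitner~\cite{HK} gave another algorithm, which van Gool and Steinberg~\cite{GS} justified without normal forms by means of saturated models. For the pseudovariety $\Se$ of all finite semigroups, a solution was announced by Zhil'tsov~\cite{Zh}. The two complete proofs we know of are due to Costa~\cite{Costa} and, in the setting of epigroups, to Mikhailova~\cite{Mik}. Costa shows that each $\bk$-term can be rewritten by an explicit set $\Sigma$ of identities into a canonical form, and that $\Se$ separates distinct canonical forms. He deduces that the word problem is decidable and that $\Sigma$ is a basis \cite[Theorems~6.1--6.3]{Costa}.

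Here we prove all of these statements in a simpler way. The main observation is that decidability and the basis theorem need no canonical forms. Given a letter $a$, every term can be rewritten as a term in the blocks $a^eb$, with $b\ne a$, followed by a power of $a$. A finite automaton can read the blocks, so an identity valid in $\Se$ remains valid when they are regarded as new letters. If $a$ is chosen inside an innermost power, then that power disappears or gets a shorter base, and the number of distinct bases does not grow. After finitely many rounds only words are left. This is the whole proof of Theorem~\ref{thm:basis}.

The ingredients have precedents. Passing to the alphabet of blocks is Lazard's elimination for free monoids (see~\cite[Chapter~5]{Lot}). Testing equality of succinctly described words by repeatedly naming blocks is the idea of Je\.z's recompression~\cite{Jez}. Our Proposition~\ref{prop:decode} is an analogue, for blocks with infinite exponents, of the theorem of Margolis, Sapir and Weil~\cite{MSW} that coding by a finite code is injective on free profinite monoids. We have not found these ideas applied to the present problem, and we use none of these results.

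For the canonical forms (Theorem~\ref{thm:canonical}) we follow the same plan, with the innermost powers as the new letters. This device is a variant of the \emph{freeze} of~\cite{ACZ}. The languages used to separate canonical forms come from~\cite{ACZ,Costa}, but we need them only for terms without nested powers. The semi-canonical forms of~\cite{Costa}, the case analyses of its reduction algorithm, its estimates on iterated expansions, Fine and Wilf's theorem and the profinite topology are all avoided.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:elim} describes the elimination of a letter and Section~\ref{sec:canon} treats canonical forms; neither depends on the other. The two theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:aper} deals with $\Ap$.

\section{Preliminaries}\label{sec:prelim}

We assume only the elementary theory of words~\cite[Chapter~1]{Lot} and of regular languages. Alphabets may be infinite, but each term involves finitely many letters.

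\paragraph{Terms.}
An \emph{atom} over an alphabet $A$ is a letter or an expression $\delta^{\omega+q}$, where $q\in\Z$ and $\delta$ is a nonempty term. A \emph{term} is a finite word of atoms, and $\eps$ is the empty term. The \emph{rank} of a term is the largest number of nested powers in it, so the terms of rank $0$ are the words of $A^*$. We call $\delta$ a \emph{base} of $\alpha$ if some $\delta^{\omega+q}$ occurs in $\alpha$, at any depth. A \emph{substitution} replaces letters by nonempty terms.

We write $\Se\models\alpha=\beta$ if $\alpha$ and $\beta$ take equal values under every assignment in a finite monoid. For nonempty terms it makes no difference to use finite semigroups, since an identity element can be adjoined. Let $\alpha_N$ be the word obtained from $\alpha$ by replacing each exponent $\omega+q$ by $N+q$. The phrase \emph{for large $N$} means for $N=k!$ with $k$ large enough. For every assignment $\varphi$ in a finite monoid,
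\begin{equation}\label{eq:N}
\varphi(\alpha)=\varphi(\alpha_N)\quad\text{for large $N$.}
\end{equation}
Distinct words are distinguished by a finite monoid: keep only the letters that occur in them, and identify all words longer than both to a zero.

\paragraph{Rewriting rules.}
The set $\Sigma$ of~\cite{Costa} consists of the following identities, where $p,q\in\Z$ and $n\ge1$:
\begin{gather*}
(x^{\omega+p})^{\omega+q}=x^{\omega+pq},\qquad
(x^n)^{\omega+q}=x^{\omega+nq},\qquad
x^{\omega+p}x^{\omega+q}=x^{\omega+p+q},\\
xx^{\omega+q}=x^{\omega+q+1}=x^{\omega+q}x,\qquad
(xy)^{\omega+q}x=x(yx)^{\omega+q}.
\end{gather*}
Write $\alpha\sim\beta$ if $\beta$ is obtained from $\alpha$ by finitely many applications of these identities, at any depth, with nonempty terms in place of $x$ and $y$. Substitutions preserve $\sim$. The identities hold in finite monoids, so $\alpha\sim\beta$ implies $\Se\models\alpha=\beta$. The last two give
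\begin{equation}\label{eq:rot}
(xy)^{\omega+q}\sim x(yx)^{\omega+q-1}y,
\end{equation}
even when one of $x$ and $y$ is empty.

\section{Elimination of a letter}\label{sec:elim}

Fix a letter $a\in A$. We define the elimination of $a$ and then show that it preserves validity in $\Se$.

\paragraph{Blocks.}
Let $E=\N\cup\{\omega+q:q\in\Z\}$, with $a^0=\eps$. Add elements of $E$ in the obvious way, with $\omega+\omega=\omega$. Put $e(\omega+q)=\omega+pq$ when $e=p>0$ or $e=\omega+p$. By $\Sigma$,
\begin{equation}\label{eq:one}
a^ea^f\sim a^{e+f},\qquad (a^e)^{\omega+q}\sim a^{e(\omega+q)}\quad(e\neq0).
\end{equation}
Let $X$ be the alphabet of symbols $[e,b]$ with $e\in E$ and $b\in A\setminus\{a\}$, and let $\sigma$ be the substitution $[e,b]\mapsto a^eb$. If a term $\tau=[e,b]\rho$ over $X$ begins with a letter, put $f\triangleright\tau=[f+e,b]\rho$. This term has the same bases as $\tau$, and
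\begin{equation}\label{eq:push}
a^f\sigma(\tau)\sim\sigma(f\triangleright\tau).
\end{equation}

To each term $\alpha$ over $A$ we attach an exponent $\tl(\alpha)\in E$ and a term $\alpha'$ over $X$, which is empty or begins with a letter. They are defined recursively by the table below. In the rows for a product, $\beta$ is the last atom, and in the last row $\delta^\circ=\tl(\delta)\triangleright\delta'$.
\[
\begin{array}{ll|l|l}
\text{term}&&\text{term over }X&\text{tail}\\ \hline
\eps&&\eps&0\\
a&&\eps&1\\
b&(b\in A\setminus\{a\})&[0,b]&0\\
\alpha\beta&(\beta'=\eps)&\alpha'&\tl(\alpha)+\tl(\beta)\\
\alpha\beta&(\beta'\ne\eps)&\alpha'\,(\tl(\alpha)\triangleright\beta')&\tl(\beta)\\
\delta^{\omega+q}&(\delta'=\eps)&\eps&\tl(\delta)(\omega+q)\\
\delta^{\omega+q}&(\delta'\ne\eps)&\delta'\,(\delta^\circ)^{\omega+q-1}&\tl(\delta)
\end{array}
\]
Observe that $\alpha'=\eps$ exactly when $\alpha$ has no letter other than $a$. In that case $\tl(\alpha)\ne0$ unless $\alpha=\eps$.

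\begin{lemma}\label{lem:elim}
For every term $\alpha$ over $A$:
\begin{enumerate}
\item $\alpha\sim\sigma(\alpha')\,a^{\tl(\alpha)}$;
\item the bases of $\alpha'$ are exactly the terms $\delta^\circ$, where $\delta$ is a base of $\alpha$ with $\delta'\ne\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements follow by induction along the table. For $(a)$, every row but the last is immediate from \eqref{eq:one} and \eqref{eq:push}. In the last row, put $f=\tl(\delta)$. Then \eqref{eq:rot} and \eqref{eq:push} give
\[
\delta^{\omega+q}\sim\bigl(\sigma(\delta')a^f\bigr)^{\omega+q}
\sim\sigma(\delta')\bigl(a^f\sigma(\delta')\bigr)^{\omega+q-1}a^f
\sim\sigma\bigl(\delta'(\delta^\circ)^{\omega+q-1}\bigr)a^f.
\]
For $(b)$, the operation $\triangleright$ does not alter bases, and only the last row creates a base, namely $\delta^\circ$.
\end{proof}

\paragraph{Reading the blocks.}
The next result is the only place in this section where a finite monoid has to be constructed.

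\begin{proposition}\label{prop:decode}
If $\Se\models\alpha=\beta$, then $\tl(\alpha)=\tl(\beta)$ and $\Se\models\alpha'=\beta'$.
\end{proposition}

\begin{proof}
Let $F\subseteq E$ consist of the two tails and of all $e$ such that some letter $[e,b]$ occurs in $\alpha'\beta'$. Choose $n\geq1$ greater than every integer in $F$ and than $2|q|$ for every $\omega+q\in F$. In the finite monoid $C=\langle c\mid c^{2n}=c^n\rangle$, the elements $c^e$ with $e\in F$ are distinct.

Let $\varphi$ be any assignment of $X$ in a finite monoid $M$. By the choice of $C$, there is a map $g\colon C\times(A\setminus\{a\})\to M$ such that $g(c^e,b)=\varphi([e,b])$ for all $e\in F$ and $b\ne a$. Let the letters of $A$ act on the right of the finite set $M\times C$ by
\[
(m,z)\cdot a=(m,zc),\qquad (m,z)\cdot b=(m\,g(z,b),1)\quad(b\ne a).
\]
This is an assignment of $A$ in a finite monoid of transformations, so every term over $A$ acts on $M\times C$.

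Let $N$ be large. The word $\sigma(\alpha')_N$ is obtained from $\alpha'_N$ by replacing each letter $[e,b]$ by the word $(a^e)_Nb$, which sends $(m,1)$ to $(m\,\varphi([e,b]),1)$. Hence, by Lemma~\ref{lem:elim}$(a)$ and~\eqref{eq:N},
\[
(1,1)\cdot\alpha=(1,1)\cdot\sigma(\alpha')\,a^{\tl(\alpha)}=\bigl(\varphi(\alpha'),\,c^{\tl(\alpha)}\bigr).
\]
The same holds for $\beta$. As $\alpha$ and $\beta$ act alike, we get $\varphi(\alpha')=\varphi(\beta')$ and $\tl(\alpha)=\tl(\beta)$.
\end{proof}

\begin{example}
Consider the terms of \cite[Example~3.3]{Costa},
\[
\alpha=\bigl(b^5a(b^\omega a)^{\omega+3}b^{\omega-5}\bigr)^{\omega-2},\qquad
\beta=b^5a(b^\omega a)^{\omega-9}b^{\omega-5}.
\]
Eliminate $b$, and write $x=[5,a]$ and $y=[\omega,a]$. Both tails are $\omega-5$, and
\[
\alpha'=xyy^{\omega+2}(yyy^{\omega+2})^{\omega-3},\qquad \beta'=xyy^{\omega-10}.
\]
Now eliminate $y$. Both terms become $[0,x]$, with tail $\omega-9$. Thus $\alpha\sim\beta$.
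\end{example}

\section{Canonical forms for $\bk$-terms}\label{sec:canon}

This section is needed only for Theorem~\ref{thm:canonical}. A reader interested in the word problem and the basis may go directly to Theorem~\ref{thm:basis}.

\paragraph{Lyndon words.}
Over a totally ordered alphabet, a \emph{Lyndon word} is a primitive word that is lexicographically least among its conjugates. We write $u^\infty$ for the infinite word $uuu\cdots$.

\begin{lemma}\label{lem:lyndon}
If $u$ and $v$ are Lyndon words, $su^\infty=tv^\infty$ and $|s|\le|t|$, then $u=v$ and $t\in su^*$.
\end{lemma}

\begin{proof}
Write $t=su^ku_1$ with $u=u_1u_2$ and $u_2\neq\eps$. The primitive words $u_2u_1$ and $v$ have a common power, so they are equal. Conjugate Lyndon words are equal, so $u=v$. Then $u_1u_2=u_2u_1$, and primitivity forces $u_1=\eps$.
\end{proof}

\paragraph{The definition.}
Fix any total order on the atoms over $A$. A \emph{Lyndon term} is a Lyndon word of atoms. A term of rank $r\ge1$ has a unique expression
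\[
\gamma_0\,\delta_1^{\omega+q_1}\gamma_1\cdots\delta_n^{\omega+q_n}\gamma_n
\]
in which each $\delta_k$ has rank $r-1$ and each $\gamma_k$ has rank less than $r$. Following~\cite{Costa}, all words are \emph{canonical}, and the term above is \emph{canonical} if:
\begin{enumerate}[label=(C\arabic*)]
\item its \emph{$2$-expansion} $\gamma_0\delta_1^2\gamma_1\cdots\delta_n^2\gamma_n$ is canonical;
\item every $\delta_k$ is a Lyndon term;
\item no $\delta_k$ is a suffix of $\gamma_{k-1}$;
\item $\delta_k$ is not a prefix of $\gamma_k\delta_{k+1}^\infty$ for $k<n$, and $\delta_n$ is not a prefix of $\gamma_n$.
\end{enumerate}
In~\cite{Costa}, terms are spelled with letters and indexed parentheses and are compared lexicographically. No atom spelled in this way is a proper prefix of another. So the canonical forms of~\cite{Costa} are the case in which atoms are ordered by their spellings.

\paragraph{Innermost powers as letters.}
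Let $P$ be the set of new letters $\fz{u,q}$ with $u\in A^+$ and $q\in\Z$, and let $B=A\cup P$. Let $\theta$ be the substitution that fixes $A$ and sends $\fz{u,q}$ to $u^{\omega+q}$. Order the atoms over $B$ by comparing their images under $\theta$, breaking ties arbitrarily.

A term over $B$ is \emph{marked} if each of its bases contains a letter of $P$. The map $\theta$ is a bijection from the marked terms onto the terms over $A$; its inverse replaces every atom of rank $1$, at any depth, by the corresponding letter of $P$. It fixes the words over $A$ and raises the rank of every other marked term by one.

Let $K$ be the set of words $w\in B^*$ such that $\theta(w)$ is canonical. For a word
\[
w=w_0\fz{u_1,q_1}w_1\cdots\fz{u_n,q_n}w_n\qquad(n\ge1,\ w_k\in A^*),
\]
the \emph{portions} of $w$ are its prefix $w_0\fz{u_1,q_1}$, its suffix $\fz{u_n,q_n}w_n$ and its factors $\fz{u_k,q_k}w_k\fz{u_{k+1},q_{k+1}}$. By (C2)--(C4), membership of $w$ in $K$ depends only on the set of its portions, and the integers $q_k$ play no role in it.

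For a term $\tau$ over $B$, let $d(\tau)\in B^*$ be the word obtained by replacing every exponent $\omega+q$ by $2$, leaving the letters of $P$ untouched. Call $\tau$ \emph{admissible} if it is marked and $d(\tau)\in K$.

\begin{lemma}\label{lem:adm}
Let $\tau$ be a marked term.
\begin{enumerate}
\item $\theta(\tau)$ is canonical if and only if $\tau$ is admissible and canonical.
\item For large $N$, the words $\tau_N$ and $d(\tau)$ have the same portions.
\item If $\tau$ is admissible and $\tau\sim\rho$, then $\rho$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $\tau$ of rank $0$ this is the definition of $K$. Let $\tau$ have rank $r\ge1$. On marked atoms $\theta$ is injective and preserves the order, and it matches the atoms of rank $r$ in $\tau$ with those of rank $r+1$ in $\theta(\tau)$. So (C2)--(C4) hold for $\tau$ exactly when they hold for $\theta(\tau)$. The $2$-expansion of $\tau$ is marked, has the same image under $d$ as $\tau$, and is sent by $\theta$ to the $2$-expansion of $\theta(\tau)$. Induction on $r$ applies to it.

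$(b)$ Let $\equiv$ be the least congruence on $B^*$ such that $x^m\equiv x^2$ whenever $m\ge2$ and $x$ contains a letter of $P$. For such $x$ and $m$, the words $sx^mt$ and $sx^2t$ have the same portions. Hence congruent words have the same portions. Since $\tau$ is marked, $\tau_N\equiv d(\tau)$.

$(c)$ It suffices to consider one application of an identity of $\Sigma$. Both sides of the identity display a power, and every displayed base involves all the variables of the identity. So $\rho$ is marked. Under $d$, the identity becomes $(xy)^2x=x(yx)^2$, or else $x^i=x^j$ with $i,j\geq2$ and $x$ containing a letter of $P$. Thus $d(\rho)\equiv d(\tau)$, and $d(\rho)\in K$.
\end{proof}

\paragraph{Reduction.}
The next proposition plays the role of Lemma~\ref{lem:elim}.

\begin{proposition}\label{prop:reduce}
For every term $\alpha$ over $A$ of rank $r\ge1$, there is an admissible term $\tau$ of rank less than $r$ with $\alpha\sim\theta(\tau)$.
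\end{proposition}

\begin{proof}
For terms over $B$, write $\tau\approx\rho$ if $\theta(\tau)\sim\theta(\rho)$. A \emph{core from $u$ to $v$} is an admissible term whose first atom is a letter $\fz{u,p}$ and whose last atom is a letter $\fz{v,q}$. It may be a single letter. We use two operations on cores.

\emph{Joining.} Let $\tau$ be a core from $u_0$ to $u$, let $\rho$ be a core from $v$ to $v_0$, and let $w\in A^*$. We turn $\tau w\rho$ into a core from $u_0$ to $v_0$, of the same rank, by rewriting the factor $J=\fz{u,p}w\fz{v,q}$ at the junction. If $wv^\infty=u^\infty$, then Lemma~\ref{lem:lyndon} gives $u=v$ and $w=u^k$, so $J\approx\fz{u,p+k+q}$. Otherwise, let $u^k$ be the largest power of $u$ that is a prefix of $wv^\infty$. For some $\ell$ we can write $wv^\ell=u^k\bar wv^m$, where $v$ is not a suffix of $\bar w$. Then
\[
J\approx\fz{u,p+k}\,\bar w\,\fz{v,q-\ell+m},
\]
and the right side is in $K$ because $u$ is not a prefix of $\bar wv^\infty$. In both cases the other portions of $d(\tau w\rho)$ change only in their integers, so the result is admissible.

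\emph{Taking a power.} Let $\tau$ be a core from $u$ to $u$. We turn $\tau^{\omega+q}$ into a core from $u$ to $u$, without raising its rank. If $\tau=\fz{u,p}$, take $\fz{u,pq}$. Otherwise $\tau=\fz{u,p}\rho\fz{u,p'}$, and \eqref{eq:rot} gives
\[
\tau^{\omega+q}\approx\fz{u,p}\bigl(\rho\fz{u,p'+p}\bigr)^{\omega+q-1}\rho\fz{u,p'}.
\]
The right side is marked, and its image under $d$ has the same portions as $d(\tau)$ apart from the integers. So it is a core.

We now show, by induction on the construction of $\alpha$, that $\alpha\sim\theta(s\tau t)$ with $s,t\in A^*$ and $\tau$ a core of rank less than $r$. For a product, a factor of rank $0$ is absorbed in $s$ or $t$, and otherwise we join the two cores. Let $\alpha=\delta^{\omega+q}$. If $\delta$ is a word, write $\delta=(st)^n$ with $ts$ a Lyndon word; then $\alpha\sim\theta(s\fz{ts,nq-1}t)$ by~\eqref{eq:rot}. If not, $\delta\sim\theta(s\tau t)$ for a core $\tau$ of rank less than $r-1$, starting at $u$, say. Since $\tau\approx\fz{u,0}\tau$, formula~\eqref{eq:rot} gives
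\[
(s\tau t)^{\omega+q}\approx s\,\fz{u,0}\,\bigl(\tau\,ts\,\fz{u,0}\bigr)^{\omega+q-1}\tau\,t.
\]
Join inside the parentheses, take the power, and join twice more. This completes the induction.

Finally, let the core $\tau$ go from $u$ to $v$. Absorb into its first letter the largest power of $u$ that ends $s$, and into its last letter the largest power of $v$ that begins $t$. After this, $s\tau t$ is admissible.
\end{proof}

\paragraph{Separation.}
It remains to prove the counterpart of Proposition~\ref{prop:decode}. The disjointness claim in the proof corresponds to the rank~$1$ case of \cite[Lemma~5.7]{Costa}.

\begin{proposition}\label{prop:separate}
If $\tau$ and $\rho$ are admissible and $\Se\models\theta(\tau)=\theta(\rho)$, then $\Se\models\tau=\rho$.
\end{proposition}

\begin{proof}
Let $B_0$ be the finite set of letters of $\tau\rho$. Choose $c$ greater than $|d(\tau\rho)|$ and than $|u|+|q|$ for all $\fz{u,q}\in B_0$. Let $K_0$ consist of the words of $K\cap B_0^*$ with at most $c$ consecutive letters from $A$. This language is regular, since an automaton can check the portions while remembering at most $c+1$ letters. By Lemma~\ref{lem:adm}$(b)$, it contains $\tau_N$ and $\rho_N$ for large $N$.

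There are finitely many infinite words $su^\infty$ with $s\in(A\cap B_0)^*$, $|s|\le c$ and $\fz{u,q}\in B_0$. Choose $n>2c$ so that any two distinct ones differ within their first $n$ letters. For $w\in B_0^*$, let $L(w)$ be the set of words obtained by replacing each occurrence of a letter $\fz{u,q}$ by some $u^m$ with $m\ge n$ and $m\equiv q\pmod n$.

We claim that the sets $L(w)$ with $w\in K_0$ are pairwise disjoint. We recover $w$ from a word $z\in L(w)$ by induction on $|z|$. If $|z|\le c$, then $w$ has no letter of $P$, and $w=z$. Otherwise
\[
w=s\fz{u,q}\tilde w,\qquad z=su^m\tilde z,\qquad\text{with }s\in A^*,\ \tilde w\in K_0,\ \tilde z\in L(\tilde w).
\]
The first $n$ letters of $z$ determine $su^\infty$, which determines $s$ and $u$ by Lemma~\ref{lem:lyndon} and (C3). By (C4) and $n>|u|$, the word $u$ is not a prefix of $\tilde z$. So $m$ and $\tilde z$ are determined. Then $m$ determines $q$, as $|q|<n/2$, and $\tilde z$ determines $\tilde w$. This proves the claim.

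Let $\varphi$ be an assignment of $B_0$ in a finite monoid, and put $R=\{w\in K_0:\varphi(w)=\varphi(\tau)\}$. The language $L(R)=\bigcup_{w\in R}L(w)$ is regular, being the image of a regular language under a regular substitution. For large $N$ we have
\[
\tau_N\in R,\qquad \theta(\tau)_N\in L(\tau_N),\qquad \theta(\rho)_N\in L(\rho_N).
\]
By the hypothesis and \eqref{eq:N}, the words $\theta(\tau)_N$ and $\theta(\rho)_N$ have the same image in the syntactic monoid of $L(R)$. Hence $\theta(\rho)_N\in L(R)$. The claim gives $\rho_N\in R$, and so $\varphi(\rho)=\varphi(\tau)$.
\end{proof}

\section{Main results}\label{sec:main}

The first theorem uses only Sections~\ref{sec:prelim} and~\ref{sec:elim}.

\begin{theorem}\label{thm:basis}
For all $\bk$-terms $\alpha$ and $\beta$, we have $\Se\models\alpha=\beta$ if and only if $\alpha\sim\beta$, and this condition is decidable. Thus $\Sigma$ is a basis of the $\bk$-variety generated by the finite semigroups, and the $\bk$-word and $\kappa$-word problems for $\Se$ are decidable.
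\end{theorem}

\begin{proof}
Let $h$ be the number of distinct bases of $\alpha\beta$. If $h=0$, both conditions say that $\alpha$ and $\beta$ are the same word. If $h>0$, some base is a word; let $u$ be a shortest one. We argue by induction on the pair $(h,|u|)$, ordered lexicographically, for all alphabets at once.

Eliminate a letter $a$ that occurs in $u$. By Lemma~\ref{lem:elim}$(b)$, the term $\alpha'\beta'$ has at most $h$ distinct bases. If $u\in a^+$, then $u'=\eps$ and it has fewer than $h$. Otherwise one of its bases is the word $u^\circ$, whose length is the number of occurrences in $u$ of letters other than $a$, and so is less than $|u|$. In both cases the induction hypothesis applies to $\alpha'$ and $\beta'$. Therefore
\begin{align*}
\Se\models\alpha=\beta
&\ \Longrightarrow\ \tl(\alpha)=\tl(\beta)\text{ and }\Se\models\alpha'=\beta'&&\text{(Proposition~\ref{prop:decode})}\\
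&\ \Longrightarrow\ \tl(\alpha)=\tl(\beta)\text{ and }\alpha'\sim\beta'&&\text{(induction)}\\
&\ \Longrightarrow\ \alpha\sim\beta&&\text{(Lemma~\ref{lem:elim}$(a)$)}\\
&\ \Longrightarrow\ \Se\models\alpha=\beta.
\end{align*}
The four conditions are thus equivalent. The equivalence of the first two is an algorithm: eliminate $a$, reject if the tails differ, and otherwise continue with $\alpha'$ and $\beta'$, until two words remain to be compared. It stops because the pair $(h,|u|)$ decreases.
\end{proof}

The second theorem uses only Sections~\ref{sec:prelim} and~\ref{sec:canon}.

\begin{theorem}\label{thm:canonical}
Let the atoms over $A$ be totally ordered in any way.
\begin{enumerate}
\item For every term $\alpha$ there is a canonical term $\beta$ with $\alpha\sim\beta$.
\item If $\alpha$ and $\beta$ are canonical and $\Se\models\alpha=\beta$, then $\alpha$ and $\beta$ are the same term.
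\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the largest rank of the given terms, for all alphabets and orders at once. For words, both statements are clear.

$(a)$ Proposition~\ref{prop:reduce} gives $\alpha\sim\theta(\tau)$ with $\tau$ admissible and of smaller rank. By induction, $\tau\sim\rho$ for some canonical term $\rho$ over $B$. By Lemma~\ref{lem:adm}$(c)$, $\rho$ is admissible. So $\theta(\rho)$ is canonical by Lemma~\ref{lem:adm}$(a)$, and $\alpha\sim\theta(\rho)$.

$(b)$ Write $\alpha=\theta(\tau)$ and $\beta=\theta(\rho)$ with $\tau$ and $\rho$ marked. These terms are admissible and canonical by Lemma~\ref{lem:adm}$(a)$, and $\Se\models\tau=\rho$ by Proposition~\ref{prop:separate}. The largest rank has dropped by one, so $\tau=\rho$ and $\alpha=\beta$.
\end{proof}

For a computable order, such as that of~\cite{Costa}, the canonical form of $\alpha$ is computable. Indeed, being canonical is decidable, and by $(a)$ an enumeration of the terms derivable from $\alpha$ reaches a canonical one. By $(b)$, every procedure that rewrites terms into canonical form by means of $\Sigma$ gives this same result, and comparing the results solves the word problem. This recovers Theorems~6.1--6.3 of~\cite{Costa} in full.

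\section{The word problem for $\omega$-terms over $\Ap$}\label{sec:aper}

An \emph{$\omega$-term} is a term whose only exponent is $\omega$. Let $\Sigma_0$ be obtained from $\Sigma$ by writing $\omega$ in place of every exponent $\omega+q$. These identities hold in $\Ap$, and they are McCammond's rules. We do not consider normal forms over $\Ap$, but the rest of his theorem follows from Section~\ref{sec:elim}.

\begin{theorem}[McCammond~\cite{McC}]
An identity between $\omega$-terms holds in $\Ap$ if and only if it follows from $\Sigma_0$, and this condition is decidable.
\end{theorem}

\begin{proof}
Repeat Section~\ref{sec:elim} and the proof of Theorem~\ref{thm:basis} with $\Ap$ and $\Sigma_0$ in place of $\Se$ and $\Sigma$, reading every $\omega+q$ as $\omega$. Thus $E=\N\cup\{\omega\}$. We only have to make sure that the finite monoids used are aperiodic. The one that separates two words is.

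In Proposition~\ref{prop:decode}, the monoid $M$ is now aperiodic, and we take $C=\langle c\mid c^{n+1}=c^n\rangle$, in which the elements $c^e$ with $e\in F$ are still distinct. Consider the action of a word $w$ on $M\times C$. If $w\in a^*$, then $w^n$ and $w^{n+1}$ act alike. Otherwise $w$ ends in $ba^j$ for some $b\ne a$ and $j\ge0$. Then $w$ maps $M\times C$ into $M\times\{c^j\}$, and it acts on this subset as right multiplication by a fixed element $m\in M$. If $m^k=m^{k+1}$, then $w^{k+1}$ and $w^{k+2}$ act alike. So the monoid of transformations generated by the letters is aperiodic.
\end{proof}

\end{document}
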